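\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\calO}{\mathcal O}
\newcommand{\grm}{\mathfrak m}
\newcommand{\grp}{\mathfrak p}
\newcommand{\ve}{\varepsilon}
\newcommand{\qf}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Kitaoka's conjecture for orders]{Kitaoka's conjecture for totally real orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\calO$ be an arbitrary order in a totally real number field. We prove that $\calO$ admits a universal classical ternary quadratic form if and only if it is $\Z[\sqrt2]$, $\Z[\sqrt3]$ or $\Z[(1+\sqrt5)/2]$. This extends to all orders the recent solution of Kitaoka's conjecture for maximal orders by Kala, Kominers, Oller and Yatsyna. The proof is elementary and does not use their theorem. Along the way we extend Siegel's theorem on sums of squares: no diagonal form over one of these three rings, of any rank, is universal over a larger order. For fields with a nonsquare totally positive unit, we also prove the strong Kitaoka conjecture for lattices that need not be free.
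\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a totally real number field with ring of integers $O_K$, and let $\calO\subseteq O_K$ be an order. We write $\calO^+$ for the set of totally positive elements of $\calO$. When $\calO=\Z$, a positive definite quadratic form needs four variables to represent all of $\calO^+$. Maass \cite{Maass} discovered that three squares suffice over $\Z[\varphi]$, where $\varphi=(1+\sqrt5)/2$. Kitaoka's problem asks how often three variables are enough. We first fix the terminology.

\begin{defn}
A \emph{classical form} of rank $n$ over $\calO$ is a quadratic form $Q(v)=B(v,v)$, where $B:\calO^n\times\calO^n\to\calO$ is a symmetric bilinear form that is positive definite at every real place of $K$. It is \emph{universal} if $\calO^+\subseteq Q(\calO^n)$.
\end{defn}

In the early 1990s Kitaoka conjectured that only finitely many maximal orders $O_K$ admit a universal classical ternary form. Chan, Kim and Raghavan \cite{CKR} showed that the real quadratic examples are exactly $\Z[\sqrt2]$, $\Z[\sqrt3]$ and $\Z[\varphi]$. Kr\'asensk\'y, Tinkov\'a and Zemkov\'a \cite{KTZ} excluded the biquadratic fields, and Kala and Yatsyna \cite{KY-weak} proved finiteness in each degree. Fields of odd discriminant were settled by Kala, Kramer and Kr\'asensk\'y \cite{KKK}, and quartic fields by Kramer and Kr\'asensk\'y \cite{KK}. The conjecture has now been proved by Kala, Kominers, Oller and Yatsyna in the following explicit form.

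\begin{thm}[\cite{KKOY}]\label{thm:KKOY}
The maximal order $O_K$ admits a universal classical ternary form if and only if $K$ is $\Q(\sqrt2)$, $\Q(\sqrt3)$ or $\Q(\sqrt5)$.
\end{thm}

The question is just as natural for a non-maximal order, and there Theorem~\ref{thm:KKOY} does not give even finiteness. Shrinking the order removes both vectors and elements to be represented, so there is no evident implication in either direction. Moreover, each field other than $\Q$ contains infinitely many orders.

Our main result (Theorem~\ref{thm:main}) is the complete answer: \emph{among all orders in all totally real number fields, only $\Z[\sqrt2]$, $\Z[\sqrt3]$ and $\Z[\varphi]$ admit a universal classical ternary form}. The proof requires no bound on the degree or discriminant and no machine computation. It contains a proof of Theorem~\ref{thm:KKOY}.

The method is to choose a totally positive element $\gamma$ of least trace outside a suitable subgroup of $\calO$, and to examine the elements $\gamma\pm u+1$ for small $u$. Their traces leave almost no room for a decomposition, and this forces strong congruences modulo $2$. Arguments with minimal traces, and the descent through units of all signatures, go back to Siegel \cite{Siegel-powers}. From \cite{KKK} we take the idea of making a form represent multiples of its own determinant, and the treatment of $\sqrt2$ in the presence of a nonsquare totally positive unit.

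Two further results are new even for maximal orders. The first concerns the lifting problem \cite{KY-lifting,KY-weak}, which asks when a form defined over one ring is universal over a larger one. Siegel \cite{Siegel-powers} proved that every element of $O_K^+$ is a sum of squares only when $O_K$ is $\Z$ or $\Z[\varphi]$. Ternary forms over $\Z[\sqrt2]$ were studied from this point of view in \cite{KK}. Theorems~\ref{thm:siegel} and~\ref{thm:lifting} extend Siegel's theorem to all orders, and to diagonal forms of arbitrary rank over $\Z[\sqrt2]$ and $\Z[\sqrt3]$.

The second concerns the strong Kitaoka conjecture \cite{KKPYZ}, \cite[Conjecture~1.2]{KK}, which predicts that Theorem~\ref{thm:KKOY} remains true for classical $O_K$-lattices that are not free. The number of fields with such a lattice is finite by \cite{KKOY}. In Theorem~\ref{thm:lattice} we prove the conjecture for every field with a nonsquare totally positive unit. We do not settle it for the remaining fields, and we do not consider non-classical forms.

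The plan of the paper is the following. Section~\ref{sec:extremal} contains the basic lemmas and describes the indecomposable elements of an order with a universal ternary form. Section~\ref{sec:siegel} extends Siegel's theorem. Section~\ref{sec:square} treats the orders whose totally positive units are squares, and Section~\ref{sec:class} completes the classification.

\textbf{Notation.} We fix an embedding $K\subset\mathbb R$ and put $d=[K:\Q]$. We write $\alpha\succeq\beta$ if $\alpha-\beta$ is zero or totally positive. The normalized trace and norm are
\[
T(\alpha):=d^{-1}\operatorname{Tr}_{K/\Q}(\alpha),\qquad \nu(\alpha):=|\mathrm N_{K/\Q}(\alpha)|^{1/d},
\]
and ``trace'' always refers to $T$. Put $U=\calO^\times$ and $U^+=U\cap\calO^+$. Unless stated otherwise, a square is the square of an element of $\calO$, and congruences are taken in $\calO$. The squares modulo $2$ form the subring
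\[
A:=\{x^2+2y\mid x,y\in\calO\}.
\]
The diagonal form with coefficients $a_1,\dots,a_n$ is denoted by $\qf{a_1,\dots,a_n}$.

\section{Indecomposable and extremal elements}\label{sec:extremal}

We shall often use the following theorem of Siegel \cite[Theorem~III]{Siegel-trace} without comment.

\begin{thm}\label{thm:trace}
A totally positive algebraic integer has trace greater than $3/2$, unless it is $1$ or one of the numbers $\varphi^{\pm2}$, which have trace $3/2$.
\end{thm}

An element of $\calO^+$ is \emph{indecomposable} if it is not a sum of two elements of $\calO^+$. Every element of $\calO^+$ is a sum of indecomposables, and a totally positive divisor of an indecomposable is indecomposable. H\"older's inequality gives $\nu(\alpha+\beta)\ge\nu(\alpha)+\nu(\beta)$ for $\alpha,\beta\succeq0$. Thus every $\alpha\in\calO^+$ with $\nu(\alpha)<2$ is indecomposable.

Note that $\calO^+$ meets every class modulo $2$. Also, for an ideal $J$ containing $2$,
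\begin{equation}\label{eq:reduced}
A+J=\calO\quad\Longleftrightarrow\quad\calO/J\text{ is reduced},
\end{equation}
because squaring is an endomorphism of the finite ring $\calO/J$, and so is surjective exactly when it is injective.

\begin{lem}\label{lem:descent}
Suppose that $U^+=U^2$. Then $U$ contains units of all signatures. Every nonempty set $X\subseteq\calO\smallsetminus\{0\}$ that is stable under multiplication by $U$ and translation by $2\calO$ contains an indecomposable.
\end{lem}

\begin{proof}
The first assertion follows from $[U:U^2]=2^d$. Take $\alpha\in X$ with $\nu(\alpha)$ minimal. We may assume that $\alpha\in\calO^+$. If $\alpha=\beta+\beta'$ with $\beta,\beta'\in\calO^+$, then $\beta-\beta'\in X$ has smaller norm.
\end{proof}

\begin{defn}
Let $S\subseteq\calO^+$ be nonempty. An element $\gamma\in S$ is \emph{extremal} if it has the least trace in $S$ and is not the midpoint of two distinct elements of $S$.
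\end{defn}

Extremal elements exist. Indeed, the elements of least trace form a finite set, and any vertex of its convex hull will do.

\begin{lem}\label{lem:test}
Let $\gamma$ be extremal in $S$, and let $0\ne u\in\calO$ satisfy $u^2\preceq4\gamma$. Then $\gamma\pm u+1\succeq0$. For at least one sign, $\alpha=\gamma\pm u+1$ satisfies
\[
T(\alpha)\le T(\gamma)+1\quad\text{and}\quad\alpha\notin S+\calO^+.
\]
If $S=\calO^+\smallsetminus H$ for an additive subgroup $H$, then $\gamma$ is indecomposable, and this $\alpha$ either lies in $H$ or is indecomposable.
\end{lem}

\begin{proof}
We have $\gamma\pm u+1=(\gamma-u^2/4)+(1\pm u/2)^2\succeq0$. Assume that $T(u)\le0$. If $\gamma+u+1=\gamma'+\beta$ with $\gamma'\in S$ and $\beta\in\calO^+$, then comparing traces gives $T(u)=0$, $\beta=1$ and $\gamma+u\in S$. In that case $\gamma-u\notin S$ by extremality, so the other sign works. The last assertion holds because a sum lying outside $H$ has a summand outside $H$.
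\end{proof}

Put $\theta_k=2\cos(\pi/2^k)$, so that $\theta_1=0$, $\theta_2=\sqrt2$ and $\theta_{k+1}^2=2+\theta_k$. From now on, $k\geq 1$ is the largest integer with $\theta_k\in\calO$, and
\[
\lambda:=2+\theta_k.
\]
Then $\lambda\in\calO^+$ is not a square, $\lambda\preceq4$, and $\lambda^{2^{k-1}}\in2U$. Since $T(\lambda)=2$, the only possible decomposition of $\lambda$ is $2=1+1$. In particular, for $z\in\calO$,
\begin{equation}\label{eq:lambda}
z^2\preceq\lambda\quad\Longrightarrow\quad z=0,\quad\text{or}\quad\lambda=2\text{ and }z=\pm1.
\end{equation}

Let $Q$ be a universal classical form on $L=\calO^3$. A vector whose value is a unit splits off orthogonally. Hence $L=\calO e\perp L'$ with $Q(e)=1$, and every nonsquare indecomposable lies in $Q(L')$. If two free summands of rank one have been split off, then the remaining summand is isomorphic to $\bigwedge^3L$, so it is free as well. The next proposition is a variant of the arguments of \cite{KKK}.

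\begin{prop}\label{prop:two-squares}
Keep $Q$ as above, and let $\gamma,\gamma'$ be nonsquare indecomposables.
\begin{enumerate}
\item Both $\lambda\gamma$ and $\gamma\gamma'$ are sums of two squares.
\item If $\lambda\ne2$, then there is $r\in L'$ with $Q(r)=\lambda$, and $\lambda\gamma-B(r,v)^2$ is a square for every $v\in L'$ with $Q(v)=\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\lambda=x^2+Q(r)$ with $r\in L'$. Suppose first that $x\ne0$. By \eqref{eq:lambda} we have $\lambda=2$ and $Q\simeq\qf{1,1,D}$. In a representation $2D=a^2+b^2+Dz^2$ we have $z\in\{0,\pm1\}$, so $2D$ equals $a^2+b^2$ or $(a+b)^2+(a-b)^2$. Each of $\gamma,\gamma'$ is $D$ times a square, and (1) follows.

Now suppose that $Q(r)=\lambda$. Let $D$ be the determinant of $B$, and put $[v,w]=\det(e,v,w)\in\calO$ for $v,w\in L'$. Then
\begin{equation}\label{eq:gram}
Q(v)Q(w)=B(v,w)^2+D[v,w]^2.
\end{equation}
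We claim that
\begin{equation}\label{eq:D}
D=a^2+\lambda y^2\quad\text{with } a\in\calO,\ y\in K\text{ and } y[r,L']\subseteq\calO.
\end{equation}
Write $D=x_0^2+Q(w)$ with $w\in L'$. Multiplying by $\lambda$ and using \eqref{eq:gram} gives $[r,w]^2\preceq\lambda$. If $[r,w]=0$, then $w=yr$ with $y\in K$, and $y[r,L']=[w,L']\subseteq\calO$. Otherwise $\lambda=2$ and $[r,w]=\pm1$, which gives $D=B(r,w)^2+2x_0^2$. This proves the claim.

Let $\gamma=Q(v)$ and $\gamma'=Q(v')$ with $v,v'\in L'$. By \eqref{eq:gram} and \eqref{eq:D}, $\gamma\succeq(y[r,v])^2$. As $\gamma$ is a nonsquare indecomposable, $y[r,v]=0$, and likewise $y[r,v']=0$. Thus either $D=a^2$, or $v,v'\in Kr$. In both cases $D[r,v]^2$ and $D[v,v']^2$ are squares, and \eqref{eq:gram} gives (1) and (2).
\end{proof}

\section{Extending Siegel's theorem on sums of squares}\label{sec:siegel}

No ternary form appears in this section. We repeatedly use the fact that, for $c,x,y\in K$, the inequality $T(c(x\pm y)^2)\le T(cx^2)+T(cy^2)$ holds for a suitable sign. The first theorem is due to Siegel \cite{Siegel-powers} when $\calO$ is maximal.

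\begin{thm}\label{thm:siegel}
If every element of $\calO^+$ is a sum of squares, then $\calO=\Z$ or $\calO=\Z[\varphi]$.
\end{thm}

\begin{proof}
We have $A=\calO$, so $\calO/2\calO$ is reduced. Put $R=\Z[\varphi]$ if $\varphi\in\calO$, and $R=\Z$ otherwise. Suppose that $\calO\ne R$. Choose $\eta\in\calO\smallsetminus R$ with $t:=T(\eta^2)$ minimal and $T(\eta)\ge0$. Then $t>3/2$. Comparison with $\eta-1$ gives $T(\eta)\le1/2$. The elements $\alpha_\pm=\eta^2\pm\eta+1\in\calO^+$ have trace at most $t+3/2<2t$. Hence
\[
\alpha_\pm=x_\pm^2+\rho_\pm,
\]
where $\rho_\pm$ is a sum of squares of elements of $R$, and $x_\pm$ is either zero or outside $R$.

Since $R$ is integrally closed, $\alpha_+-\alpha_-=2\eta\notin R$, so the $x_\pm$ are not both zero. Suppose that one of them is zero, and call the other $x$. Then $x^2\equiv\rho_++\rho_-\pmod 2$, so $x\equiv j\pmod2$ for some $j\in R\cap\{0,1,\varphi,\varphi^{-1}\}$. For a suitable sign, the square of $(x\pm j)/2\notin R$ has trace at most $(t+3)/4<t$, which is impossible.

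Thus $x_\pm\notin R$ and $T(\rho_\pm)\le1\pm T(\eta)$. It follows that $\rho_\pm=\sigma_\pm^2$, where either $\sigma_+,\sigma_-\in\{0,1\}$, or
\begin{equation}\label{eq:golden}
\sigma_+\in\{\varphi,\varphi^{-1}\},\qquad\sigma_-=0,\qquad T(x_+^2)=t.
\end{equation}
We have $x_++\sigma_+\equiv x_-+\sigma_-\pmod2$. Squaring gives a congruence modulo $4$, which reads
\[
\eta\equiv\sigma_+x_++\sigma_-x_-\pmod2.
\]
If $\sigma_+=\sigma_-$, this gives $\eta\equiv0\pmod 2$. If $\{\sigma_+,\sigma_-\}=\{0,1\}$, it gives $\eta^2+\eta+1\equiv\eta^2+1$, so again $\eta\equiv0\pmod 2$. In both cases $\eta/2$ contradicts the minimality of $t$.

In case \eqref{eq:golden}, write $x=x_+$ and $\sigma=\sigma_+$. Substitute $\eta\equiv\sigma x$ in $\alpha_+=x^2+\sigma^2$. Since $\sigma^2+1\equiv\sigma\pmod2$, we obtain $x^2+x+1\equiv0\pmod2$. We have $|T(x)|\le1/2$ as for $\eta$, so both elements $(x^2\pm x+1)/2\in\calO^+$ have trace less than $t$. They therefore lie in $R$, and so does their difference $x$. This is a contradiction.
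\end{proof}

\begin{thm}\label{thm:lifting}
Let $m\in\{2,3\}$ and $\kappa=2+\sqrt m$. Suppose that $\sqrt m\in\calO$, and that every element of $\calO^+$ is a sum of terms $cx^2$ with $c\in\{1,\kappa\}$ and $x\in\calO$. Then $\calO=\Z[\sqrt m]$.
\end{thm}

\begin{proof}
Put $R=\Z[\sqrt m]$. Let $s=\sqrt2$ if $m=2$, and $s=1+\sqrt3$ if $m=3$, so that $s^2/2$ is $1$ or $\kappa$ respectively. The additive map
\[
(\calO/s\calO)^2\to\calO/2\calO,\qquad(x,y)\mapsto x^2+\kappa y^2
\]
is surjective, and both sides have $2^d$ elements. Hence each class modulo $2$ has unique \emph{coordinates} $(a,b)$ in $\bar A:=A/2\calO$ such that it equals $a+\kappa b$. Since $\kappa\in\Z+s\calO$, the ring $\calO/s\calO$ is reduced by \eqref{eq:reduced}. Squaring identifies it with $\bar A$, so $\bar A$ is reduced too.

Suppose that $\calO\ne R$. Call a term $cx^2$ \emph{new} if $x\notin R$. Let $S$ be the set of new terms and $t$ their least trace. Uniqueness of coordinates shows that $1\notin S$, so $t\ge3/2$. An element $\alpha\succeq0$ of $\calO$ with $T(\alpha)<2t$ involves at most one new term. Thus one of its coordinates lies in $\F_2=\{0,1\}$.

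We claim that if $\gamma=c\eta^2$ with $(c,m)\ne(\kappa,2)$, then
\begin{equation}\label{eq:claim}
T(\gamma)+1<2t\quad\Longrightarrow\quad\eta\in\Z+s\calO.
\end{equation}
For $u\in\calO$ with $u^2\preceq4\gamma$, one of the elements $\gamma\pm u+1\succeq0$ has trace less than $2t$, so $\gamma+u+1$ has a coordinate in $\F_2$. Let $(X,Y)$ be the coordinates of $\eta$. If $m=2$, take $u=\sqrt2\eta$. The coordinates of $\gamma+u+1$ are $(X^2+1,X)$, so $X\in\F_2$, as required. If $m=3$, put $Z=X+Y$, so that $\eta\equiv Z\pmod s$. Using $\sqrt3\equiv\kappa$ and $\kappa^2\equiv1\pmod2$, we find the following coordinates for $\gamma+u+1$:
\[
\begin{array}{lll}
c=1:&\quad(Z^2+X+1,\,Y)\ \text{ for }u=\eta,&\quad(Z^2+Y+1,\,X)\ \text{ for }u=\sqrt3\eta;\\
c=\kappa:&\quad(Y+1,\,Z^2+X)\ \text{ for }u=\kappa\eta,&\quad(X+1,\,Z^2+Y)\ \text{ for }u=\eta.
\end{array}
\]
In either case, $\F_2$ contains one of $Z^2+X$ and $Y$, and one of $Z^2+Y$ and $X$. The sum of these two elements is $Z$ or $Z^2$. Hence $Z\in\F_2$, and \eqref{eq:claim} is proved.

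Next we show that
\begin{equation}\label{eq:gap}
T(y^2)\ge2t-1\quad\text{for every }y\in\calO\smallsetminus R.
\end{equation}
Otherwise \eqref{eq:claim} gives $j\in\{0,\pm1\}$ with $y-j\in s\calO$ and $T((y-j)^2)\le T(y^2)+1<2t$. Then $(y-j)^2/2$ is a new term of trace less than $t$.

Let $\gamma$ be extremal in $S$. By \eqref{eq:gap}, $\gamma=\kappa\eta^2$ with $\eta\notin R$. Since $(t+2)/2<2t-1$, it suffices to find $y\in\calO\smallsetminus R$ with $T(y^2)\le(t+2)/2$.

If $m=3$, then \eqref{eq:claim} gives $j\in\{0,\pm1\}$ with $\eta-j\in s\calO$ and $T(\kappa(\eta-j)^2)\le t+2$. Take $y=\kappa(\eta-j)/s$.

If $m=2$, apply Lemma~\ref{lem:test} with $u=\kappa\eta$ and with $u=\sqrt2\eta$. Each of the two resulting elements has trace at most $t+1$, and either lies in $R$ or is a single new term. They do not both lie in $R$, because their difference is $\eta$ times a nonzero element of $R$. Both are congruent to $1$ modulo $s$. So one of them is $x^2$ with $x\notin R$ and $x\equiv1\pmod s$. Take $y=(x\pm1)/\sqrt2$ with a suitable sign.
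\end{proof}

By \cite{Maass,CKR}, the forms
\begin{equation}\label{eq:examples}
\qf{1,1,2+\sqrt2},\qquad\qf{1,1,2+\sqrt3},\qquad\qf{1,1,1}
\end{equation}
are universal over $\Z[\sqrt2]$, $\Z[\sqrt3]$ and $\Z[\varphi]$ respectively. Representing each coefficient of a diagonal form by one of them, we deduce the following.

\begin{cor}
Let $R$ be $\Z[\sqrt2]$, $\Z[\sqrt3]$ or $\Z[\varphi]$. No diagonal form with coefficients in $R^+$ is universal over a totally real order $\calO\supsetneq R$.
\end{cor}

\section{Orders whose totally positive units are squares}\label{sec:square}

In this section, $\calO$ admits a universal classical ternary form $Q$, and $U^+=U^2$.

\begin{lem}\label{lem:unramified}
If $A=\calO$, then $\calO=\Z[\varphi]$.
\end{lem}

\begin{proof}
The ring $\calO/2\calO$ is reduced, so $\sqrt2\notin\calO$ and $\lambda=2$. Let $\gamma$ be a nonsquare indecomposable. By Proposition~\ref{prop:two-squares}, $2\gamma=b^2+c^2$. Then $b\equiv c\pmod2$, and $\gamma$ is the sum of the squares of $(b\pm c)/2$. Thus Theorem~\ref{thm:siegel} applies. The case $\calO=\Z$ is excluded, since a definite ternary form over $\Q$ is anisotropic at some prime and misses a square class there.
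\end{proof}

Assume now that $A\ne\calO$. Then $\calO/2\calO$ has a local factor that is not a field. Let $\grm\subset\calO$ be the corresponding maximal ideal, and put $F=\calO/\grm$. This local factor has the form $F\oplus\bar\grm$. A nonzero $F$-linear form on $\bar\grm/\bar\grm^2$, extended by zero on $F$, defines a derivation
\begin{equation}\label{eq:derivation}
\partial:\calO\to F\quad\text{with}\quad\partial(\grm)\ne0,\quad\partial(A)=0.
\end{equation}

\begin{lem}\label{lem:one-prime}
Every indecomposable outside $\grm$ is the square of a unit, and $\grm$ is the only maximal ideal containing $2$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:descent} there is an indecomposable $\gamma_0\in\grm$ with $\partial\gamma_0\ne0$. It is not a square. For any nonsquare indecomposable $\gamma$, Proposition~\ref{prop:two-squares} gives $0=\partial(\gamma\gamma_0)=\gamma\,\partial\gamma_0$, so $\gamma\in\grm$.

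An indecomposable outside $\grm$ is therefore a square $x^2$. A totally positive associate of $x$ is again an indecomposable outside $\grm$, and descent on the norm shows that $x$ is a unit. If another maximal ideal $\grm'$ contained $2$, then Lemma~\ref{lem:descent} would give an indecomposable in $\grm'\smallsetminus\grm$, which is impossible.
\end{proof}

Let $H$ be a proper subgroup of $\calO$ containing $A$, and let $\gamma$ be extremal in $\calO^+\smallsetminus H$. Then $\gamma$ is a nonsquare indecomposable, so
\begin{equation}\label{eq:bc}
\gamma\in\grm\quad\text{and}\quad\lambda\gamma=b^2+c^2\quad\text{with }b,c\in\calO.
\end{equation}
Since all indecomposables lie in $A\cup\grm$, Lemma~\ref{lem:test} yields, for $u\in\calO$,
\begin{equation}\label{eq:test}
u\ne0,\ u^2\preceq4\gamma\quad\Longrightarrow\quad u\equiv1\pmod\grm\quad\text{or}\quad\gamma+u\in H.
\end{equation}
We shall use this for several subgroups $H$, keeping the letters $\gamma,b,c$ and $t=T(\gamma)>1$ each time.

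\begin{prop}\label{prop:sqrt2}
If $A\ne\calO$, then $\sqrt2\in\calO$.
\end{prop}

\begin{proof}
Suppose that $\lambda=2$, and consider the ideal $J=\{x\in\calO\mid x^2\in2\calO\}\subseteq\grm$. If $H=A+J$ were proper, then a nonzero $u\in\{b+c,b-c\}\subseteq J$ would contradict \eqref{eq:test}. So $\calO/J$ is reduced, which means that $J=\grm$. In particular, $A\cap\grm=2\calO$.

Now take $H=A$. Applying \eqref{eq:test} to a nonzero $u\in\{b+c,b-c\}\subseteq\grm$ gives
\begin{equation}\label{eq:sum}
b+c\equiv\gamma\pmod2.
\end{equation}

Suppose first that $b,c\in\grm$. Then $b^2/2,c^2/2\in\calO$, so we may assume that $c=0$. Put $\eta=b/2$. Then $\gamma=2\eta^2$, so $\eta\notin\calO$, while $\eta^2\pm\eta\in\calO$ by \eqref{eq:sum}. In particular, $\eta$ is an algebraic integer. The elements $2(\eta\pm1)^2$ lie in $\calO^+\smallsetminus A$, which gives $|T(\eta)|\le1/2$. The elements $\eta^2\pm\eta+1\in\calO^+$ differ by $b\notin A$, so one of them has trace at least $t$. Hence $t\le t/2+3/2$, that is, $T(\eta^2)\le3/2$. Therefore $\eta^2=\varphi^{\pm2}$, so $\sqrt5\in\calO$ and $\varphi\notin\calO$.

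The element $5+2\sqrt5=\varphi^2(1+\varphi^2)$ is a totally positive nonunit outside $\grm$. By Lemma~\ref{lem:one-prime} it decomposes in $\calO^+$. As $T(1+\varphi^2)=5/2$, Theorem~\ref{thm:trace} shows that one summand is $\varphi^2$. This contradicts $\varphi\notin\calO$.

Thus $b\equiv c\not\equiv0\pmod\grm$. If $b\not\equiv1\pmod\grm$, then \eqref{eq:test} gives $\gamma+b,\gamma+c\in A$, contrary to \eqref{eq:sum}. Hence $b\equiv c\equiv 1\pmod\grm$, and $(b^2+1)/2$ and $(c^2+1)/2$ lie in $\calO^+$. Their sum is $\gamma+1\notin A$, so one has trace at least $t$ and the other equals $1$. We may assume that $c=1$ and $T(b)\ge0$. Put
\[
s=b-1,\qquad\delta=s^2/2=\gamma-b.
\]
By \eqref{eq:sum}, $s\equiv\gamma$ and $\delta\equiv1\pmod2$. The element $(\delta+1)/2\in\calO^+$ has trace at most $(t+1)/2<t$, so it lies in $A$. Consequently,
\[
\frac{\delta+3}2+s=\frac{(s+2)^2+2}4\in\calO^+\smallsetminus A.
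\]
Its trace is at least $t=T(\delta)+T(s)+1$, which forces $T(\delta)\le1$. Then $\delta=1$ and $s^2=2$, although $\lambda=2$ is not a square.
\end{proof}

\begin{lem}\label{lem:principal}
If $A\ne\calO$, then $\grm=\lambda\calO$.
\end{lem}

\begin{proof}
We now have $k\ge2$, so $2\in\lambda^2\calO$. If $H\supseteq A+\lambda\calO$ is a proper subgroup, then every representation \eqref{eq:bc} satisfies
\begin{equation}\label{eq:bc0}
bc=0.
\end{equation}
Indeed, the elements $(b\pm c)^2/\lambda=\gamma\pm2bc/\lambda$ lie in $\calO^+\smallsetminus H$ and have midpoint $\gamma$.

Consider the ideal $J=\{x\in\calO\mid x^2\in\lambda\grm\}$. It contains $\lambda$ and is contained in $\grm$. If $H=A+J$ were proper, then \eqref{eq:bc0} would give $\lambda\gamma=u^2$ with $u\in J$, contradicting \eqref{eq:test}. As before, it follows that $J=\grm$, that is,
\begin{equation}\label{eq:squares}
x^2\in\lambda\grm\quad\text{for every }x\in\grm.
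\end{equation}
If $\grm\calO_\grm$ is principal, then \eqref{eq:squares} shows that it is generated by $\lambda$. Since $\lambda$ lies in no other maximal ideal, this proves the lemma in that case.

Suppose instead that $\dim_F\grm/\grm^2\ge2$. Then $\calO/\lambda\calO$ is not reduced, so $H=A+\lambda\calO$ is proper. Write $\gamma=Q(v)$ with $v\in L'$, and take $r$ and $b=B(r,v)$ as in Proposition~\ref{prop:two-squares}(2). By \eqref{eq:squares}, $Q(\grm L')\subseteq\lambda\grm$ and $Q(\calO r+\grm L')\subseteq\lambda\calO$. Hence $r$ and $v$ are linearly independent modulo $\grm$, and form a basis of $L'_\grm$. In particular $c\ne0$, so $B(r,v)=0$ by \eqref{eq:bc0}.

It follows that $B(r,L')\subseteq\lambda\calO$, so $r$ splits off and $Q\simeq\qf{1,\lambda,C}$ with $C\in\grm$. The image in $\grm/\grm^2$ of any indecomposable in $\grm$ thus lies in $F\lambda\cup FC$. This union is a proper subset of $\grm/\grm^2$. Since $2\in\grm^2$, Lemma~\ref{lem:descent} applies to the preimage of its complement, a contradiction.
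\end{proof}

\begin{prop}\label{prop:square-units}
Under the assumptions of this section, $\calO=\Z[\varphi]$ or $\calO=\Z[\sqrt2]$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:unramified} we may assume that $A\ne\calO$, so that $k\ge2$. By Lemmas~\ref{lem:one-prime} and~\ref{lem:principal}, every indecomposable is a power of $\lambda$ times a square. If $k=2$, then $\calO=\Z[\sqrt2]$ by Theorem~\ref{thm:lifting}.

Suppose that $k\ge3$, and write $\theta=\theta_k$. The ring $\calO_\grm$ is a discrete valuation ring in which $\lambda$ and $\theta$ have valuation $1$, and $2$ has valuation $e=2^{k-1}\ge4$. Take $H=A$. Then $\gamma=\lambda\eta^2$, and the valuation $j$ of $\eta$ satisfies $2j+1<e$. For
\[
\rho=1,\quad\theta-1,\quad\theta^2-\theta-1
\]
we have $\lambda\rho^2=2+2\cos(i\pi/2^k)\preceq4$ with $i=1,3,5$ respectively. So \eqref{eq:test} gives $\gamma+\lambda\rho\eta\in A$ for each $\rho$. Taking differences, we find that $\lambda\theta\eta$ and $\lambda\theta^2\eta$ lie in $A$. One of their valuations $j+2$ and $j+3$ is odd, and an odd valuation of an element of $A$ exceeds $e$. Thus $j\ge e-2$, which contradicts $2j+1<e$.
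\end{proof}

\section{The classification theorem}\label{sec:class}

It remains to treat an order $\calO$ that has a universal classical ternary form $Q$ and a unit $\ve\in U^+\smallsetminus U^2$. Since $\ve$ is a nonsquare indecomposable, $Q\simeq\qf{1,\ve,D}$. Scaling by $\ve$ shows that $\qf{1,\ve,\ve D}$ is universal too. In a representation $\ve D=x^2+\ve y^2+Dz^2$ we have $z^2\preceq\ve$, so $z=0$. Hence
\begin{equation}\label{eq:D-eps}
D=a^2+\ve b^2\quad\text{with }a,b\in\calO.
\end{equation}
It follows that
\begin{equation}\label{eq:two-classes}
\text{every indecomposable has the form $x^2$ or $\ve x^2$.}
\end{equation}
In particular, $\calO=A+\ve A$ and $[U^+:U^2]=2$. By Proposition~\ref{prop:two-squares}, $\lambda\ve$ is a sum of two squares. If both were nonzero, then dividing by $\ve$ would give the decomposition $2=1+1$, and $\ve$ would be a square. Therefore
\begin{equation}\label{eq:s}
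\lambda\ve=s^2\quad\text{for some }s\in\calO.
\end{equation}

\begin{lem}\label{lem:uniformizer}
The ring $\calO/s\calO$ is reduced. For each maximal ideal $\grp\ni2$, the ring $\calO_\grp$ is a discrete valuation ring with uniformizer $s$. The index $[O_K:\calO]$ is odd, and neither $\ve$ nor $3\ve$ is a square in $K$.
\end{lem}

\begin{proof}
Suppose that the subring $H=A+s\calO$ is proper, so that $\ve\notin H$. An extremal element of $\calO^+\smallsetminus H$ has the form $\gamma=\ve\eta^2$. By Lemma~\ref{lem:test} with $u=s\eta$, one of the elements $\gamma\pm s\eta+1\notin H$ is indecomposable, and hence equals $\ve x^2$. Then $1\equiv\ve(x+\eta)^2\pmod s$, which gives $\ve\in H$, a contradiction.

Thus $\calO/s\calO$ is reduced. Each $\grp\ni2$ contains $s$, so $\grp\calO_\grp=s\calO_\grp$, and $\calO$ is maximal at $2$. An element of $\calO$ that is a square in $K$ therefore lies in $A$. Since $2\in s^2\calO$, we have $s\notin A$. Hence $\ve\notin A$, and $3\ve\notin A$ as well.
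\end{proof}

For maximal orders the next lemma is \cite[Theorem~3.1(f)]{KKK}, and we adapt the proof given there.

\begin{lem}\label{lem:no-sqrt2}
We have $\sqrt2\notin\calO$.
\end{lem}

\begin{proof}
Suppose that $\sqrt2\in\calO$. By Theorem~\ref{thm:trace}, a proper totally positive summand of $3$ is $1$, $2$ or $\varphi^{\pm2}$, and so is a square in $K$. Represent $3$ by $\qf{1,\ve,D}$ and by $\qf{1,\ve,\ve D}$. Each nonzero term lies in $K^{\times2}\cup3K^{\times2}$. By Lemma~\ref{lem:uniformizer}, the second term vanishes in both representations, and the third vanishes in at least one. Hence $\sqrt3\in\calO$.

Let $G\subset K^\times$ be the subgroup of elements having the signature of a unit of $\calO$. It has index $2$. By \eqref{eq:two-classes}, any $x\in\calO\cap G$ with $\nu(x)<2$ is a unit times a square. Now let $x\in\calO$ have odd norm and $\nu(x)\le3^{1/4}$. Since $\nu(s)\le2^{1/4}$, both $s$ and $sx$ are dyadic uniformizers with $\nu<2$. Neither can lie in $G$, so $x\in G$, and $x$ is a unit times a square. Starting from $3+\sqrt6\in\calO^+$, which has $\nu=\sqrt3$, we can thus extract square roots up to units indefinitely. This is absurd.
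\end{proof}

From now on $\lambda=2$ and $s^2=2\ve$. The surjection $(x,y)\mapsto x^2+\ve y^2$ from $(\calO/s\calO)^2$ to $\calO/2\calO$ is bijective by counting, so
\begin{equation}\label{eq:direct}
A\cap\ve A=2\calO.
\end{equation}
The following lemma is our last use of the rank of $Q$.

\begin{lem}\label{lem:short}
Let $\kappa\in\{1,\ve\}$, and let $\alpha\in\kappa A\smallsetminus2\calO$ be totally positive. If $\alpha$ is not a sum of three elements of $\calO^+$, then $\alpha=\kappa x^2$ for some $x\in\calO$.
\end{lem}

\begin{proof}
Let $\{\kappa,\kappa'\}=\{1,\ve\}$. We claim that $\alpha$ is represented by $\qf{\kappa,\kappa',\kappa'}$. If $ab=0$ in \eqref{eq:D-eps}, then $\qf{1,1,\ve}$ and $\qf{1,\ve,\ve}$ are both universal, and the claim is clear. Otherwise $Dz^2$ and $\ve Dz^2$ are decomposable for all $z\ne0$. If $\qf{1,\ve}$ did not represent $\alpha$, then the two universal forms $\qf{1,\ve,D}$ and $\qf{1,\ve,\ve D}$ would give $\alpha=Dz^2=\ve Dz'^2$. This contradicts $\ve\notin K^{\times2}$.

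So $\alpha=\kappa x^2+\kappa'(y^2+z^2)$. By \eqref{eq:direct}, the second term equals $\beta+\beta$ for some $\beta\succeq0$ in $\calO$. The assumptions on $\alpha$ give $x\ne0$ and then $\beta=0$.
\end{proof}

Fix a maximal ideal $\grp\ni2$ with residue field $F$. As in \eqref{eq:derivation}, there is a derivation $\partial:\calO\to F$ whose kernel on $\grp$ is $\grp^2$. Since $\calO=A+\ve A$, we have $\partial\ve\ne0$, and we normalize $\partial$ by $\partial\ve=\ve$. Here and below we use the same letter for an element and its image in $F$. Thus $\partial\alpha=0$ on $A$, and $\partial\alpha=\alpha$ on $\ve A$. Square roots exist and are unique in $F$, and we put $\mu=\partial s/\sqrt\ve\in F^\times$.

\begin{lem}\label{lem:pyth}
If $w\in\calO$ and $w^2+1$ is a square, then $\partial w=w+\mu(w+1)\sqrt w$ in $F$.
\end{lem}

\begin{proof}
Since $\calO/s\calO$ is reduced, $w^2+1=(w+1+sy)^2$ for some $y\in\calO$. Expanding gives $w+sy(w+1)+\ve y^2=0$. Reduction modulo $\grp$ yields $y=\sqrt{w/\ve}$ in $F$, and applying $\partial$ to the equation yields the formula.
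\end{proof}

\begin{prop}\label{prop:nonsquare-unit}
We have $\calO=\Z[\sqrt3]$.
\end{prop}

\begin{proof}
It suffices to show that $\sqrt3\in\calO$. Indeed, the unit $2+\sqrt3=\ve((1+\sqrt3)/s)^2$ then lies in $\ve U^2$, and Theorem~\ref{thm:lifting} applies by \eqref{eq:two-classes}.

Let $\gamma$ be extremal in $S=\calO^+\smallsetminus\Z$, and put $t=T(\gamma)>1$. Then $\gamma$ is indecomposable, so $\gamma\notin2\calO$. We make three observations.
\begin{enumerate}
\item[(a)] If $n\in\Z$ and $\sqrt n\in\calO\smallsetminus\Z$, then $t\le\lceil\sqrt n\rceil$, because $\lceil\sqrt n\rceil+\sqrt n\in S$. Hence $T(x^2)\ge t$ for all $x\in\calO\smallsetminus\Z$.
\item[(b)] We have $T(x^2)\ge2t$ for all $x\in s\calO\smallsetminus\Z$. This is clear if $x^2/2\in S$. Otherwise $x^2/2\in A\cap\ve A=2\calO$, so $x/2$ lies in $O_K$. It lies in $\calO$ as the index is odd, and (a) applies to it.
\item[(c)] If $\alpha\in S$ is a sum of three elements of $\calO^+$ and $T(\alpha)\le t+2$, then $T(\alpha)=t+2$ and $\alpha-2\in S$. This holds because one of the summands lies in $S$.
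\end{enumerate}

\emph{Case 1: $\gamma=\ve\eta^2$.} Put $\sigma=s\eta$, so that $\sigma^2=2\gamma$, and assume that $T(\sigma)\ge0$. Applying (b) to $\sigma-2$ gives $T(\sigma)\le1$. Put
\[
\alpha_\pm=\gamma\pm\sigma+1=\frac{(\sigma\pm1)^2+1}2.
\]
These elements are congruent modulo $2$. By Lemma~\ref{lem:test} and \eqref{eq:two-classes}, they lie in $\kappa A$ for some $\kappa\in\{1,\ve\}$.

Suppose that $\alpha_\pm\notin\Z+2\calO$. Then $\alpha_\pm\in S$, and $\alpha_+-2\notin S$, because $\gamma$ is the midpoint of the distinct elements $\alpha_+-2$ and $\alpha_-$. By (c) and Lemma~\ref{lem:short}, $\alpha_\pm=\kappa x_\pm^2$. Writing $x_+=x_-+sy$ with $y\in\calO$ and subtracting, we get $\sigma=\kappa(sx_-y+\ve y^2)$. Hence $y\in s\calO$ and $\sigma\in2\calO$, contradicting $\gamma\notin2\calO$.

Thus $\alpha_\pm\in\Z+2\calO$. If $\alpha_\pm\equiv1\pmod2$, then $\eta\in s\calO$, and again $\gamma\in2\calO$. So $\alpha_-/2\in\calO^+$. Its trace is at most $(t+1)/2<t$, so it is a positive integer $n$. Then $(\sigma-1)^2=4n-1$ and $t=2n$. By (a), $2n\le\lceil\sqrt{4n-1}\rceil$. Therefore $n=1$ and $\sqrt3\in\calO$.

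\emph{Case 2: $\gamma=\eta^2$.} We show that this case does not occur. Since $t+1<2t$, (b) gives $\eta\notin\Z+s\calO$. Hence $\eta^2+1$ and $(\eta\pm1)^2+1$ lie in $A$ but not in $\Z+2\calO$. Choose the sign of $\eta$ so that $T(\eta)\le0$. When $T(\eta)=0$, extremality allows us to require also that $\gamma+2\eta\notin S$. By (c) and Lemma~\ref{lem:short}, both $\eta^2+1$ and $(\eta+1)^2+1$ are squares. At each $\grp\ni2$, Lemma~\ref{lem:pyth} gives
\[
\partial\eta=\eta+\mu(\eta+1)\sqrt\eta=\eta+1+\mu\eta(\sqrt\eta+1).
\]
It follows that $\mu(\eta+\sqrt\eta)=1$ and $\partial\eta=\eta+\sqrt\eta+1$. In terms of $\alpha=\eta^2+\eta+1$, this says that
\[
\alpha=1+\mu^{-2}\ne1\quad\text{and}\quad\partial\alpha=\sqrt\alpha\quad\text{in }F.
\]
On the other hand, $\alpha\in A\cup\ve A$ by Lemma~\ref{lem:test}, so $\partial\alpha\in\{0,\alpha\}$. Hence $\alpha=\partial\alpha=0$ and $\mu=1$ in $F$.

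As $\grp$ was arbitrary, $\alpha\in2\calO$. Since $T(\alpha/2)<t$, we have $\alpha=2n$ for a positive integer $n$. Then $T(\eta)=-1/2$ and $t=2n-1/2$. If $n\ge2$, then $\eta+2n-1\in S$ has trace $t-1$. So $n=1$, and $\eta$ is $-\varphi$ or $\varphi^{-1}$. Thus $\calO$ contains $\varphi$ and an element $\tau$ with $\tau^2=1+\varphi^2$.

Put $w=\tau-1$ and
\[
\beta=(2+\tau)(1+w^2)=4+\varphi\tau.
\]
The factor $2+\tau$ is totally positive, and it is a unit because $4-\tau^2=\varphi^{-2}$. It therefore lies in $\kappa U^2$ for some $\kappa\in\{1,\ve\}$, and $\beta\in\kappa A$. Since $\tau$ has odd norm, $\beta\notin2\calO$. One conjugate of $\beta$ is $4-\sqrt{5+2\sqrt5}<1$, so $1$ is not a summand of $\beta$. As $T(\beta)=4<9/2$, the element $\beta$ is not a sum of three elements of $\calO^+$. By Lemma~\ref{lem:short}, $1+w^2$ is a square.

Finally, $(\tau-\varphi-1)(\tau+\varphi+1)=-2\varphi$, and the two factors are congruent modulo $2$. So $w-\varphi$ is a uniformizer at $\grp$. Since $\varphi=\varphi^2-1\in A$, we get $\partial w\ne0$. But in $F$ we have $w=\varphi$, $\varphi^3=1$ and $\sqrt\varphi=\varphi+1=\varphi^2$. Lemma~\ref{lem:pyth} with $\mu=1$ then gives $\partial w=\varphi+\varphi^4=0$, a contradiction.
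\end{proof}

We can now state the main theorem.

\begin{thm}\label{thm:main}
An order in a totally real number field admits a universal classical ternary quadratic form if and only if it is $\Z[\sqrt2]$, $\Z[\sqrt3]$ or $\Z[(1+\sqrt5)/2]$.
\end{thm}

\begin{proof}
Necessity is Proposition~\ref{prop:square-units} when $U^+=U^2$, and Proposition~\ref{prop:nonsquare-unit} otherwise. Sufficiency is shown by the forms \eqref{eq:examples}.
\end{proof}

The proof of Proposition~\ref{prop:nonsquare-unit} also applies to \emph{classical ternary lattices}. These are defined like classical forms over $O_K$, with $O_K^3$ replaced by any projective $O_K$-module of rank $3$.

\begin{thm}\label{thm:lattice}
Suppose that $O_K$ contains a nonsquare totally positive unit $\ve$. Then $K$ admits a universal classical ternary lattice if and only if $K=\Q(\sqrt3)$.
\end{thm}

\begin{proof}
Only necessity needs proof. Let $L$ be such a lattice, and take $\calO=O_K$. By \cite[Proposition~2.5 and Theorem~3.1]{KKK}, we have $[U^+:U^2]=2$ and $L\simeq\qf{1,\ve}\perp M$ with $M$ of rank one; moreover, \eqref{eq:two-classes} holds, $\sqrt2\notin K$, and $2\ve$ is a square. The proofs of Lemma~\ref{lem:uniformizer}, \eqref{eq:direct}, Lemma~\ref{lem:pyth} and Proposition~\ref{prop:nonsquare-unit} use only these facts and Lemma~\ref{lem:short}. So it is enough to verify that lemma.

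The nonzero values of $M$ lie in one class of $K^\times/K^{\times2}$. If it is the class of $1$ or of $\ve$, then $\qf{1,1,\ve}$ and $\qf{1,\ve,\ve}$ are universal. Otherwise, by \eqref{eq:two-classes}, all nonzero values of $M$ and of its scaling by $\ve$ are decomposable, and these two lattices share no nonzero value. These are the two alternatives in the proof of Lemma~\ref{lem:short}, and the rest of that proof is unchanged.
\end{proof}

\end{document}
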